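\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[left=2cm,right=2cm,top=1.8cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{result}{Result}
\newtheorem*{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Xe}{X_{\rm eff}}

\title{Fit-free description of half-kink propagation\\ in the non-homogeneous $\phi^4$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the half-kink of the overdamped $\phi^4$ model in a medium whose dissipation depends on position. The only accurate effective model available for this front contains a function fitted to simulations of the field equation. We derive a description with no fitted quantities, based on the equation linearized about the unstable state, and prove error bounds that hold for all times and for dissipation profiles of general shape. The leading-order model locates the front up to an explicit constant whenever the dissipation rises by less than one third, and this fraction cannot be increased. For a variation of small size $\varepsilon$, a corrected model gives both position and velocity with an error $O(\varepsilon^2)$. We also find the exact final velocity behind an interface, which differs from the half-kink velocity of the second medium. Behind a layer, the front recovers all of its delay, and its velocity relaxes as $t^{-3/2}e^{-\mu t}$ with an explicit small $\mu$. This accounts for the slow relaxation recently reported as an open problem.
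\end{abstract}

\section{Introduction}
The $\phi^4$ model is a standard setting for interfaces between phases, with uses ranging from condensed matter to cosmology \cite{book}. Its kink joins two stable vacua and responds to weak perturbations much as a particle does. For this reason a few collective coordinates usually describe it well \cite{KM}, also in the presence of driving and damping \cite{GDCK}. Fronts that invade an unstable state behave differently. They form a continuous family, and the velocity is often selected by the small tail far ahead of the core \cite{AW,Uchiyama,EvS,vS}.

Gatlik, Dobrowolski, Lasa and Kevrekidis \cite{GDLK} recently examined such a front, the half-kink joining $\phi=1$ to $\phi=0$, as it crosses a step or a layer of modified dissipation. They found that the standard reductions with one or two coordinates fail quantitatively. Their main result is a modified model in which the inverse width is a function $g$ of the front position. This function is fitted to simulations of the field equation. It has five parameter-dependent coefficients for the step and eight for a layer of one particular width, and it covers background dissipation $\eta_0\in[4,10]$ and increments $\varepsilon\in(0,1]$. A different profile requires a new fit, and no error estimate is available. The same work leaves unexplained a very slow relaxation and a temporary increase of the velocity behind the layer.

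Our approach draws on two lines of earlier work. For parabolic equations with an inhomogeneous reaction term, Zlato\v{s} \cite{Zlatos}, following Ref.~\cite{NRRZ}, constructed fronts by applying a nonlinear function to a solution of the linearized equation that obeys a gradient bound. Upper barriers of this type appear in Ref.~\cite{TZZ}. We borrow this idea, together with the use of a Riccati equation for the logarithmic slope. For the wave equation with constant damping, Gallay and Raugel \cite{GR1,GR2} proved stability of fronts by energy estimates and the hyperbolic maximum principle \cite{PW}. They noted that fronts faster than the minimal one are exponentially stable in weighted spaces, as in the parabolic case \cite{Sattinger}, and gave the best weight \cite[Sec.~2, Remark~4]{GR2}. They also obtained a $t^{-3/2}$ law for the minimal front \cite{GR3}. These results do not cover position-dependent damping in the wave equation.

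In this work, we replace the fit of Ref.~\cite{GDLK} by a derivation. The key new estimate is a two-sided bound, uniform in time, on the Lorentz square of the logarithmic gradient of the linearized field. Combined with explicit barriers that both reduce to the half-kink in a homogeneous medium, it yields effective models for general dissipation profiles with errors that do not accumulate. We then determine the late-time motion exactly. In particular, a layer causes no lasting delay, in contrast with the positive delay proved recently for minimal-speed parabolic fronts crossing a barrier \cite{Wang}. All results are analytical, and the numbers we give are evaluations of closed formulas.

We first define the field model. Next, we present the effective description and its reduction to one degree of freedom. We then treat the late-time motion behind a step and behind a layer, and close with conclusions and open questions. The proofs are given in the appendices.

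\section{Model description}
We consider the undriven field equation
\begin{equation}\label{field}
\cL\phi+\phi^3=0,\qquad \cL=\partial_t^2+\eta(x)\partial_t-\partial_x^2-1,\qquad x\in\mathbb R,\quad t\ge0 .
\end{equation}
The coupling constant has been set to one by a choice of units. We work on the whole line, whereas the simulations of Ref.~\cite{GDLK} use a long interval. Throughout, $\eta$ is smooth and bounded, $\eta_0$ is a reference value, and the medium is overdamped in the sense that
\begin{equation}\label{over}
\eta_0\ge2\sqrt2,\qquad \eta>0,\qquad \eta^2-2|\eta'|\ge8 .
\end{equation}
The main examples are the step and the layer of Ref.~\cite{GDLK},
\begin{equation}\label{profiles}
\eta=\eta_0+\frac\varepsilon2(1+\tanh x),\qquad
\eta=\eta_0+\frac\varepsilon2\big(\tanh x-\tanh(x-L_0)\big).
\end{equation}
For $\varepsilon\ge0$ both satisfy $|\eta'|\le2(\eta-\eta_0)$, so that \eqref{over} holds as soon as $\eta_0\ge2\sqrt2$.

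\subsection{Half-kink data and front position}
It is convenient to write the half-kink as
\begin{equation}\label{H}
H=F(U_0),\qquad F(U)=\frac U{1+U},\qquad U_0=e^{\sigma t-k(x-x_0)},\qquad
\sigma=\frac3{2\eta_0},\qquad k=\sqrt{\tfrac12+\sigma^2}.
\end{equation}
It solves \eqref{field} for $\eta\equiv\eta_0$. Its velocity is $v_0=\sigma/k=(1+2\eta_0^2/9)^{-1/2}$, and its Lorentz factor is $\gamma_0=\sqrt2k$. As in Ref.~\cite{GDLK}, we take $\phi=H$ and $\phi_t=H_t$ at $t=0$. The solution exists for all times and satisfies $0\le\phi\le1$ (Appendix~\ref{A}). We define the front position $X(t)$ as the largest root of $\phi(t,X)=1/2$.

\subsection{Notation}
For a constant dissipation $\eta_j$, where $j=0,1$, we denote the operator $\cL$ by $\cL_j$. The mode $e^{-\kappa x}$ then grows at the rate
\begin{equation}\label{disp}
\Omega_j(\kappa)=-\frac{\eta_j}2+\sqrt{\frac{\eta_j^2}4+1+\kappa^2}.
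\end{equation}
In particular, $\Omega_0(k)=\sigma$. We set $m=\sqrt{1+\eta_0^2/4}$ and $|u|_1=|u|+|u_t|+|u_x|$. The positive constants $C$ and $\delta$ may change from line to line, but never depend on $t$ or $x$.

\section{Effective model of half-kink}
\subsection{Leading-order model}
The tail of the half-kink overlaps the inhomogeneity from the start and is amplified there long before the core arrives. We therefore take the tail as the basic variable. Let $U$ solve the linear problem
\begin{equation}\label{U}
\cL U=0,\qquad U(0,x)=e^{-k(x-x_0)},\qquad U_t(0,x)=\sigma U(0,x),
\end{equation}
and define its growth rate, slope and Lorentz square by
\begin{equation}
\omega=\frac{U_t}U,\qquad p=-\frac{U_x}U,\qquad Q=p^2-\omega^2 .
\end{equation}
In the homogeneous medium $Q\equiv1/2$. The leading-order model is
\begin{equation}\label{Y}
\phi\approx F(U),\qquad U(t,Y(t))=1,\qquad \dot Y=\frac{\omega}{p}\Big|_{x=Y}.
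\end{equation}
Note that $x_0$ enters $U$ only through the factor $e^{kx_0}$, so one linear solution serves all initial positions.

To state the accuracy of \eqref{Y}, let $[\eta_-,\eta_+]$, with $\eta_-\ge2\sqrt2$, contain $\eta_0$ and all values of $\eta$. We define
\begin{equation}\label{q}
b=k-\sigma,\qquad s_\pm=\sigma\,\frac{\eta_0-2b}{\eta_\mp-2b},\qquad q_\pm=\eta_\pm s_\pm-1,\qquad
\Psi_q(y)=\frac{y}{(1-y^{1/q-1})^{2q}} .
\end{equation}
Here $q_-\le1/2\le q_+$, and $\Psi_{1/2}$ is the inverse of $F$.

\begin{result}\label{R1}
Suppose that $q_->0$ and $q_+<1$. Then, for all $t\ge0$ and all $x$,
\begin{equation}\label{sandwich}
q_-\le Q\le q_+,\qquad p\ge p_-:=\sqrt{s_-^2+q_-},\qquad \Psi_{q_-}(\phi)\le U\le\Psi_{q_+}(\phi).
\end{equation}
In particular, $Y(t)$ is uniquely defined and
\begin{equation}\label{XY}
-\frac{\ln\Psi_{q_+}(1/2)}{p_-}\le X(t)-Y(t)\le-\frac{\ln\Psi_{q_-}(1/2)}{p_-}.
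\end{equation}
The hypothesis holds whenever $\eta_-=\eta_0$ and $\eta_+<\frac43\eta_0$. The factor $\frac43$ cannot be increased: for the step with $\varepsilon>\eta_0/3$, the distance from $X$ to the largest root of $U=1$ is unbounded as a function of $t$ and $x_0$.
\end{result}

The bounds are proved in Appendix~\ref{B}, and the last statement in Appendix~\ref{D}. The bounds do not depend on time, on $x_0$, or on the number, shape and width of the inhomogeneities. They cover the entire range fitted in Ref.~\cite{GDLK}, where $\varepsilon/\eta_0\le1/4$. For $\eta_0=4.3$ and $\varepsilon=0.4$, the main example of that work, they give $-1.14\le X-Y\le0.73$. For comparison, the half-kink falls from $0.9$ to $0.1$ over a distance of $5.6$. At the extreme values $\eta_0=4$, $\varepsilon=1$, the bounds are $-7.4\le X-Y\le1.5$.

\subsection{Corrected model}
When the dissipation varies by a small amount $\varepsilon$, the velocity varies by $O(\varepsilon)$, which is also the size of the error in \eqref{XY}. To resolve the velocity, we must include the deformation of the core. It is driven by $Q-1/2$ and leads to the model
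\begin{equation}\label{Xeff}
\Xe(t)=Y(t)-\int_0^tds\int_{-s}^sdy\,K(s,y)\Big[Q\big(t-s,Y(t)+y\big)-\frac12\Big].
\end{equation}
The memory kernel is
\begin{equation}\label{K}
K(s,y)=\frac4k\,e^{-\eta_0s/2}\,\mathcal R(s,y)\,\hat H^2(1-\hat H),\qquad \hat H=\frac1{1+e^{\sigma s+ky}},
\end{equation}
where $\mathcal R$ is the Riemann function of the homogeneous half-kink,
\begin{equation}
\mathcal R_{ss}-\mathcal R_{yy}=(m^2-3\hat H^2)\mathcal R\quad\text{for }|y|<s,\qquad \mathcal R(s,\pm s)=1 .
\end{equation}
Thus $K$ is determined by $\eta_0$ alone and is the same for every dissipation profile.

\begin{result}\label{R2}
There are constants $\varepsilon_0>0$ and $C$, depending only on $\eta_0$, with the following property. If $|\eta-\eta_0|\le\varepsilon\le\varepsilon_0$, then $\phi(t,\cdot)=1/2$ has exactly one root, and
\begin{equation}
|X(t)-\Xe(t)|+|\dot X(t)-\dot X_{\rm eff}(t)|\le C\varepsilon^2\qquad\text{for all }t\ge0 .
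\end{equation}
\end{result}

The proof is given in Appendix~\ref{C}. The profile need not be localized or slowly varying. The displacement $X-x_0-v_0t$ may therefore grow without bound, while the error of \eqref{Xeff} remains of second order.

\subsection{Reduction to one degree of freedom}
For a front launched far from the inhomogeneity, the model \eqref{Y} reduces for a long time to an ordinary differential equation. For $\eta\ge\eta_0$, let $P\ge k$ be the bounded solution of the Riccati equation
\begin{equation}\label{ric}
P'=P^2-k^2-\sigma\big(\eta(x)-\eta_0\big),\qquad\text{and put}\qquad T(x)=\exp\Big(-\int_{-\infty}^x(P-k)\,dy\Big).
\end{equation}
We also need the group velocity of the tail, $c_g=\Omega_0'(k)=2k/(\eta_0+2\sigma)$, which is smaller than $v_0$.

\begin{result}\label{R3}
Let $0\le\eta-\eta_0\le Ce^{2x}$ and $\sup\eta<\frac43\eta_0$. As $x_0\to-\infty$,
\begin{equation}\label{ode}
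\dot Y=\frac{\sigma}{P(Y)}+O(e^{-\delta|x_0|}),\qquad p(t,Y)=P(Y)+O(e^{-\delta|x_0|}),\qquad 0\le t\le\frac{3|x_0|}{2v_0}.
\end{equation}
If in addition $\eta-\eta_0\le Ce^{-2x}$, then for any $c_1<c_g<c_2$, with constants independent of $x_0$,
\begin{equation}\label{switch}
|U-TU_0|_1\le Ce^{-\delta t}U_0\quad(x\le c_1t),\qquad |U-U_0|_1\le Ce^{-\delta t}U_0\quad(x\ge c_2t).
\end{equation}
\end{result}

This is shown in Appendix~\ref{D}. The function $\sqrt2P$ is a position-dependent inverse width, and so it is a derived counterpart of the fitted function $g$. Behind a step, $P$ tends to $k_1=\sqrt{k^2+\sigma\varepsilon}$, and the velocity in \eqref{ode} drops to $\sigma/k_1$.

Equation \eqref{switch} shows how such a description ends. The point $Y$ leaves a layer with the delay $k^{-1}\int(P-k)\,dx$. However, the imprint of the layer on the tail spreads only at the speed $c_g$. At the time $t\simeq|x_0|/(v_0-c_g)$ the front overtakes it, enters the undisturbed tail and makes up the delay. By Result~\ref{R1}, the true front does the same, up to an error independent of the width of the layer. A temporary acceleration can thus take place far from the layer.

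\section{Half-kink at late times}
The results of this section concern the field equation itself and need no smallness assumption.

\subsection{Dissipation step}
\begin{result}\label{R4}
Suppose that $|\eta-\eta_1|\le Ce^{-2x}$ for a constant $\eta_1$, and put $\sigma_1=\Omega_1(k)$. Then
\begin{equation}\label{v1}
X=x_1+v_1t+O(e^{-\delta t}),\qquad \dot X=v_1+O(e^{-\delta t}),\qquad
v_1=\frac{\sigma_1}k=\frac{\sqrt{\eta_1^2+6+9/\eta_0^2}-\eta_1}{\sqrt{2+9/\eta_0^2}},
\end{equation}
as $t\to\infty$. The phase is fixed by $W(x_1)=1/2$, where $W(x-v_1t)$ is the monotone traveling wave of the medium $\eta_1$ whose tail is
\begin{equation}\label{alpha}
W(y)\sim\alpha\,e^{-k(y-x_0)},\qquad \alpha=\frac{\eta_1+\sigma_1+\sigma}{\eta_1+2\sigma_1}.
\end{equation}
If $\eta_1>\eta_0$, then $v_1$ is strictly smaller than the half-kink velocity $(1+2\eta_1^2/9)^{-1/2}$ of the second medium. If $\eta_1<\eta_0$, it is strictly larger.
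\end{result}

The proof is in Appendix~\ref{E}. The front keeps a permanent memory of the medium in which it was prepared, while neither $v_1$ nor $x_1$ depends on the shape or location of the interface.

For $\eta_0=4.3$ and $\eta_1=4.7$, the initial velocity is $v_0=0.4424$, the intermediate value from \eqref{ode} is $\sigma/k_1=0.3998$, and the final one is $v_1=0.4095$. The half-kink of the second medium would move at $0.4114$. This is consistent with Ref.~\cite{GDLK}, which reports a sharp slowdown followed by a gradual rise to about $0.41$.

\subsection{Dissipative layer}
For a layer we have $\eta_1=\eta_0$, so that $\alpha=1$ and $x_1=x_0$. The front therefore returns to the trajectory it would have followed without the layer. The manner of this return is as follows.

\begin{result}\label{R5}
Suppose that $|\eta-\eta_0|\le Ce^{-2x}$. Then, as $t\to\infty$,
\begin{equation}\label{relax}
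X=x_0+v_0t-\big(C_*+o(1)\big)\,t^{-3/2}e^{-\mu t},\qquad
\dot X=v_0+\big(\mu C_*+o(1)\big)\,t^{-3/2}e^{-\mu t},
\end{equation}
where $C_*$ is given by \eqref{Cstar} and
\begin{equation}\label{mu}
\mu=\frac{\eta_0}2\left(1-\sqrt{1-\frac{v_0^2}9}\,\right).
\end{equation}
If $\eta_0\ge4$, $\eta_0\le\eta\le\frac43\eta_0$ and $\eta\not\equiv\eta_0$, then $C_*>0$.
\end{result}

The proof is in Appendix~\ref{F}. The rate $\mu$ corresponds to the best weight of Ref.~\cite{GR2}. Result~\ref{R5} shows that this rate is attained behind every layer in the range fitted in Ref.~\cite{GDLK}, and it gives the prefactor and the sign. From \eqref{mu} one finds $1/\mu>8\eta_0=12/\sigma$. The relaxation time is thus more than twelve times the time $1/\sigma$ in which the front advances by one decay length. It equals $42.5$ for $\eta_0=4.3$ and $53.8$ for $\eta_0=6$. Moreover, although the layer slows the front down, the velocity finally approaches $v_0$ from above.

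\section{Conclusions \& Outlook}
We have shown that the half-kink in an overdamped inhomogeneous medium can be described without fitting. One linear problem locates the front for all times, up to an explicit constant, as long as the dissipation rises by less than one third. A correction with a profile-independent kernel gives position and velocity with an error of second order in the inhomogeneity. At late times we obtained the exact velocity and phase behind a step, and the exact relaxation law behind a layer. Since the delay caused by a layer is fully recovered, a period with velocity above $v_0$ is unavoidable. This provides a mechanism for the increase seen in Fig.~10 of Ref.~\cite{GDLK}, although we have not compared with that curve quantitatively.

Several questions remain. We have not computed the constants in Result~\ref{R2}, so the numerical accuracy of \eqref{Xeff} at $\varepsilon\approx1$ is still to be tested. On a finite interval $[-\ell,\ell]$ the field coincides with ours for $|x|+t<\ell$, but the later influence of the boundary is not treated here. Finally, for weak damping the comparison principle is lost, and a different method will be needed.

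\appendix
\numberwithin{equation}{section}

\section{Appendix}\label{A}
This appendix collects the comparison estimates. Put $a=\eta/2$ and $D_\pm=\partial_t\pm\partial_x+a$. Direct calculation and \eqref{over} give
\begin{equation}\label{fact}
D_\pm D_\mp=\cL+1+a^2\pm a',\qquad 3\le1+a^2\pm a'\le C,\qquad k+\sigma\le\sqrt2\le a,\qquad k<1 .
\end{equation}
Part (i) of the following lemma is a form of the hyperbolic maximum principle \cite{PW}. All arguments take place in backward light cones, so no conditions at spatial infinity are needed.

\begin{lemma}
Let $c(t,x)$ be continuous, with $0\le c\le3$.
\begin{enumerate}
\item[(i)] If $(\cL+c)u\ge0$, and $u\ge0$, $D_-u\ge0$ at $t=0$, then $u\ge0$ and $D_-u\ge0$ for $t\ge0$.
\item[(ii)] Let $Z>0$ satisfy $D_\pm Z\ge\delta Z$. If $|u|+|\cL u|\le Z$, and $|u|_1\le Z$ at $t=0$, then $|u|_1\le CZ$.
\item[(iii)] Let $\eta\ge\eta_j$, $\kappa\ge0$ and $0\le\rho<\Omega_j(\kappa)$. If $|(\cL+c)u|\le e^{\rho t-\kappa x}$, and $|u|_1\le e^{-\kappa x}$ at $t=0$, then $|u|_1\le Ce^{\Omega_j(\kappa)t-\kappa x}$.
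\end{enumerate}
\end{lemma}

\begin{proof}
(i) The functions $u$ and $r=D_-u$ solve
\[
D_-u=r,\qquad D_+r=(1+a^2+a'-c)u+(\cL+c)u .
\]
Integration along the characteristics gives a Volterra system with nonnegative kernels and data. Its Picard iterates are nonnegative and converge to the solution.

(ii) By \eqref{fact}, $|D_\mp(D_\pm u)|\le CZ\le (C/\delta)D_\mp Z$. Integration along the characteristics of $D_\mp$ gives $|D_\pm u|\le CZ$.

(iii) The function
\begin{equation}\label{Zk}
Z_\kappa=\big(2e^{\Omega_j(\kappa)t}-e^{\rho t}\big)e^{-\kappa x}
\end{equation}
is positive and increasing in $t$. Hence $D_-Z_\kappa\ge aZ_\kappa$ and $(\cL+c)Z_\kappa\ge\cL_jZ_\kappa=(1+\kappa^2-\rho^2-\eta_j\rho)e^{\rho t-\kappa x}$, where the coefficient is positive. We apply (i) to $CZ_\kappa\pm u$. We then apply (ii) with $Z=Ce^{\Omega_j(\kappa)t-\kappa x}$, which is allowed because $\Omega_j(\kappa)+\eta_j/2>\kappa$.
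\end{proof}

To construct $\phi$, replace $\phi^3$ by the globally Lipschitz function $N(\phi)$ defined by $N(0)=0$ and $N'(y)=3\min(1,y^2)$. The modified equation has a global solution, and the difference quotients of $N$ lie in $[0,3]$. At $t=0$ we have $D_-\phi\ge0$ and $D_-(1-\phi)=(1-H)[a-(k+\sigma)H]\ge0$. Part (i), applied to $\phi$ and to $1-\phi$, shows that $0\le\phi\le1$. Hence $\phi$ solves \eqref{field}. Part (ii), with constant $Z$, gives $|\phi|_1\le C$ independently of $x_0$.

\section{Appendix}\label{B}
Here we prove the bounds of Result~\ref{R1}. We first estimate the gradient of $U$ and then construct the barriers.

\paragraph{Gradient estimate.}
By part (i) of the lemma, $D_-U\ge0$, and hence $U>0$. Put $A=p+\omega$ and $B=p-\omega$, so that $Q=AB$ and $a+A=D_-U/U\ge0$. The equation $\cL U=0$ gives
\begin{equation}\label{AB}
(\partial_t+\partial_x)A=R,\qquad(\partial_t-\partial_x)B=-R,\qquad R=1+Q-\eta\omega=1+a^2-(a+A)(a-B).
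\end{equation}
Initially $A=b+2\sigma$ and $B=b$.

For $s$ with $\eta_-s>1$, consider the equation $P_s'=P_s^2-(s^2+\eta s-1)$. The range of positive values defined by
\begin{equation}\label{Ps}
\eta_-s-1\le P_s^2-s^2\le\eta_+s-1
\end{equation}
is invariant as $x$ decreases. Solving backward from a point that is sent to $+\infty$, we obtain a solution on $\mathbb R$ in this range. It is unique, since the difference of two such solutions would grow exponentially. The pair $\bar A=P_s+s$, $\bar B=P_s-s$ is a stationary solution of \eqref{AB}. For $s=s_\pm$ it satisfies $0<\bar B\le\sqrt{q_+}<a$. The differences $d_A=\bar A-A$ and $d_B=\bar B-B$ obey
\begin{equation}
(\partial_t+\partial_x+a-\bar B)\,d_A=(a+A)\,d_B,\qquad(\partial_t-\partial_x+a+A)\,d_B=(a-\bar B)\,d_A .
\end{equation}
The coefficients on the right are nonnegative. As in part (i), a common initial sign of $d_A$ and $d_B$ is therefore preserved.

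The identity $\sigma^2+\eta_0\sigma-1=(\sigma+b)^2$ means that $\sigma(\eta_0-2b)=1+b^2$. By \eqref{q}, it follows that $s_\pm^2+\eta_\mp s_\pm-1=(s_\pm+b)^2$. Hence \eqref{Ps} gives $P_{s_+}\ge s_++b$ and $P_{s_-}\le s_-+b$. Since $s_-\le\sigma\le s_+$, the inequalities
\begin{equation}\label{ABbounds}
P_{s_-}+s_-\le A\le P_{s_+}+s_+,\qquad 0<P_{s_-}-s_-\le B\le P_{s_+}-s_+
\end{equation}
hold at $t=0$, and therefore at all times. Their product gives $q_-\le Q\le q_+$, and their sum gives $p\ge P_{s_-}\ge p_-$.

\paragraph{Barriers.}
Fix $q\in(0,1)$, put $n=1/q-1$, and let $G=G_q(U)$ be the inverse of the increasing bijection $\Psi_q:(0,1)\to(0,\infty)$. With
\[
J=\frac{2qn}{G^{-n}-1},\qquad I=1+J,\qquad G\frac{dJ}{dG}=J\Big(n+\frac J{2q}\Big),
\]
differentiation gives
\begin{equation}
UG'=\frac GI,\qquad qU^2G''=-\frac{GJ}{I^3}\Big[1+\Big(q+\frac12\Big)J\Big]<0 .
\end{equation}
Since $\cL U=0$, we have $\cL G=UG'-G-QU^2G''$. Consequently
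\begin{equation}\label{res}
\cL G+G^3=(q-Q)U^2G''+G\Big[G^2-\frac{J^2(J+\frac32-q)}{I^3}\Big].
\end{equation}

Take $q=q_+\ge1/2$, so that $n\le1$. The first term in \eqref{res} is nonpositive. The quantity $(G^{-n}-1)/n$ increases with $n$, and so $J\ge2qG/(1-G)$, that is, $G\le J/(J+2q)$. Together with the identity
\begin{equation}
(J+2q)^2\Big(J+\frac32-q\Big)-I^3=\Big(q-\frac12\Big)\big[3I^2-(2q-1)^2\big],
\end{equation}
this shows that the second term is nonpositive as well. Therefore $(\cL+c)(\phi-G)\ge0$, with $c=\phi^2+\phi G+G^2\in[0,3]$.

It remains to compare the initial data. From $J\ge G/(1-G)$ we get $1/I\le1-G$. Since $\Psi_q(y)/y\to1$ as $y\to0$, integration of $y\Psi_q'/\Psi_q=I\ge1/(1-y)$ gives $G\le F$. Moreover,
\[
G+UG'\le G(2-G)\le F(2-F)=F+UF' .
\]
At $t=0$ the functions $\phi$ and $F(U)$ have the same Cauchy data. Since $a\ge k+\sigma$, at that time
\[
D_-(\phi-G)=(k+\sigma)U(F'-G')+a(F-G)\ge0 .
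\]
Part (i) now yields $\phi\ge G_{q_+}(U)$. For $q=q_-\le1/2$ we have $n\ge1$ and $Q\ge q$. Both terms in \eqref{res} are then nonnegative, the comparisons between $G$ and $F$ are reversed, and we obtain $\phi\le G_{q_-}(U)$. This proves \eqref{sandwich}. Evaluating it at $x=X$ and using $-\partial_x\ln U\ge p_-$ gives \eqref{XY}.

Finally, let $\eta_-=\eta_0$ and $\eta_+<\frac43\eta_0$. Then $q_+=3\eta_+/(2\eta_0)-1<1$. Also $b=1/[2(k+\sigma)]<\eta_0/6$, so that $\eta_+-2b<\frac32(\eta_0-2b)$. This is the condition $q_->0$.

\section{Appendix}\label{C}
This appendix proves Result~\ref{R2}. All constants depend only on $\eta_0$, and $\varepsilon$ is small.

\paragraph{The linear field.}
By \eqref{ABbounds}, the quantities $\omega-\sigma$, $p-k$, $Q-1/2$ and $R$ are $O(\varepsilon)$. The function $V=U_t-\sigma U$ satisfies $\cL V=0$ and $|V|\le C\varepsilon U$. Initially $V=0$ and $V_t=\sigma(\eta_0-\eta)U$. Part (ii) of the lemma with $Z=C\varepsilon U$ gives $|V|_1\le C\varepsilon U$, and hence $\omega_t,\omega_x=O(\varepsilon)$. Since $p_t=-\omega_x$ and $p_x=R-\omega_t$, we conclude that
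\begin{equation}\label{grad}
|\omega-\sigma|_1+|p-k|_1+|Q-\tfrac12|_1\le C\varepsilon .
\end{equation}

\paragraph{A weighted estimate.}
Put $\Phi=F(U)$ and $f(y)=2y^2(1-y)$. Equation \eqref{res} with $q=1/2$ reads $\cL\Phi+\Phi^3=(Q-\frac12)f(\Phi)$. For $\beta\in\{\frac32,\frac74\}$ this gives
\begin{equation}
\frac{(\cL+3\Phi^2)\Phi^\beta}{\Phi^\beta}=(\beta-1)\Big[1-\frac\beta2(1-\Phi)^2\Big]+(3-\beta)\Phi^2+O(\varepsilon)\ge\frac3{32}-C\varepsilon .
\end{equation}
Moreover, $D_\pm\Phi^\beta\ge(a-\beta B)\Phi^\beta\ge\delta\Phi^\beta$, because $B=b+O(\varepsilon)$ and $2b<\sqrt2\le a$.

Now let $0\le c\le3$ and $c\ge3\Phi^2-1/32$. For a small fixed $\nu>0$, both $Z=\Phi^\beta$ and $Z=e^{-\nu t}\Phi^\beta$ satisfy $(\cL+c)Z\ge Z/32$ and $D_\pm Z\ge\delta Z$. By parts (i) and (ii), for $u$ with zero Cauchy data,
\begin{equation}\label{weighted}
|(\cL+c)u|\le Z\quad\Longrightarrow\quad|u|_1\le CZ .
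\end{equation}
The same holds for $\cL_0$, with any translate of $H$ in place of $\Phi$.

The remainder $r=\phi-\Phi$ has zero Cauchy data and solves
\begin{equation}
(\cL+c)r=-(Q-\tfrac12)f(\Phi),\qquad c=\phi^2+\phi\Phi+\Phi^2 .
\end{equation}
As $q\to1/2$, the monotone functions $G_q$ converge uniformly to $F$. By Result~\ref{R1}, this $c$ is therefore admissible in \eqref{weighted}, and
\begin{equation}\label{r}
|r|_1\le C\varepsilon\,\Phi^{7/4}.
\end{equation}

\paragraph{Freezing the core.}
For $\xi\in\mathbb R$, put $w_\xi=\sigma t-k(x-\xi)$ and $H_\xi=F(e^{w_\xi})$. Let $\chi(t,x;\xi)$ have zero Cauchy data and solve
\begin{equation}\label{chi}
(\cL_0+3H_\xi^2)\chi=-(Q-\tfrac12)f(H_\xi).
\end{equation}
By \eqref{weighted}, $|\chi|_1\le C\varepsilon H_\xi^{3/2}$. Differentiating \eqref{chi} in $\xi$ and using \eqref{weighted} again gives $\partial_\xi\chi=O(\varepsilon)$. Differentiating it in $t$ and using \eqref{grad} and part (ii) gives $\chi_{tt},\chi_{tx}=O(\varepsilon)$. The equation itself then gives $\chi_{xx}=O(\varepsilon)$.

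Set $\xi(t)=Y(t)-v_0t$, so that $H_{\xi(t)}(t-s,Y(t)+y)=\hat H(s,y)$. Riemann's representation formula, applied to $e^{\eta_0t/2}\chi$, shows that \eqref{Xeff} is precisely
\begin{equation}\label{Xchi}
\Xe(t)=Y(t)+\frac4k\,\chi\big(t,Y(t);\xi(t)\big).
\end{equation}

Fix a time $t_1$, take $\xi=\xi(t_1)$, and write $s=t_1-t\ge0$. The functions $\ln U$ and $w_\xi$ both vanish at $(t_1,Y(t_1))$, and their gradients differ by $O(\varepsilon)$. Hence $|\ln U-w_\xi|\le d$, where $d=C\varepsilon(s+|w_\xi|)$. Since $0<\frac{d}{dw}F(e^w)\le e^{-|w|}\le2F(e^w)$, we obtain
\begin{equation}\label{freeze}
|\Phi-H_\xi|\le d\,e^{d-|w_\xi|}\le C\varepsilon\,e^{\nu s/2}H_\xi^{6/7},\qquad \Phi\le Ce^{\nu s/2}H_\xi^{6/7}.
\end{equation}
Subtracting the equations for $r$ and $\chi$ gives
\[
(\cL_0+3H_\xi^2)(r-\chi)=-(\eta-\eta_0)r_t+(3H_\xi^2-c)r-(Q-\tfrac12)\big[f(\Phi)-f(H_\xi)\big].
\]
Here $|3H_\xi^2-c|\le C(|\Phi-H_\xi|+\varepsilon)$ and $|f(\Phi)-f(H_\xi)|\le C(\Phi+H_\xi)|\Phi-H_\xi|$. By \eqref{r} and \eqref{freeze}, the right-hand side is bounded by $C\varepsilon^2e^{\nu(t_1-t)}H_\xi^{3/2}$. Applying \eqref{weighted} on $[0,t_1]$, we find
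\begin{equation}\label{rchi}
|r-\chi|_1\le C\varepsilon^2\qquad\text{at }t=t_1,
\end{equation}
with $C$ independent of $t_1$.

\paragraph{Position and velocity.}
By \eqref{r}, every root of $\phi=1/2$ lies within $O(\varepsilon)$ of $Y$. In that region $\phi_x=-k/4+O(\varepsilon)$, so the root is unique and depends smoothly on $t$. Expanding $\Phi+r=1/2$ about $Y$ and using \eqref{rchi} gives $X=Y+\frac4k\chi(t,Y;\xi(t))+O(\varepsilon^2)$. This is the position estimate.

At $x=X$ we have $\Phi(1-\Phi)=\frac14+O(\varepsilon^2)$, and therefore
\[
\dot X=-\frac{\phi_t}{\phi_x}=\frac{\omega+4r_t}{p-4r_x}+O(\varepsilon^2)=\frac\omega p+\frac4k(\chi_t+v_0\chi_x)+O(\varepsilon^2).
\]
By \eqref{grad} and the bounds on the second derivatives of $\chi$, the last expression may be evaluated at $Y$ instead of $X$, at a cost $O(\varepsilon^2)$. Differentiating \eqref{Xchi} gives the same expression, because $\dot\xi=\dot Y-v_0$, $\chi_x$ and $\partial_\xi\chi$ are all $O(\varepsilon)$. This completes the proof.

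\section{Appendix}\label{D}
Here we prove Result~\ref{R3} and the optimality of the factor $4/3$.

Assume $0\le\eta-\eta_0\le Ce^{2x}$, with no restriction on the size of $\eta_+$. The solution of \eqref{ric} is the function $P_\sigma$ of \eqref{Ps}. From $(P-k)'=(P+k)(P-k)-\sigma(\eta-\eta_0)$ and $k<1$ we get
\[
0\le P-k\le\sigma\int_x^\infty e^{-2k(y-x)}\big(\eta(y)-\eta_0\big)\,dy\le C\min(1,e^{2kx}).
\]
Thus $T$ is well defined, and $\cL(TU_0)=0$. At $t=0$ we have $|U-TU_0|_1\le Ce^{kx_0-k|x|}$. Part (iii) of the lemma gives
\begin{equation}\label{left}
|U-TU_0|_1\le Ce^{kx_0+\Omega_0(\kappa)t-\kappa x},\qquad0\le\kappa\le k .
\end{equation}
Since $\Omega_0(0)<1/\eta_0=2\sigma/3$, the bound with $\kappa=0$ is $O(e^{-\delta|x_0|})$ for $t\le3|x_0|/(2v_0)$. Evaluating $U_t$ and $U_x$ at the point where $U=1$ gives \eqref{ode}.

If also $\eta-\eta_0\le Ce^{-2x}$, we apply part (iii), with $\rho=\sigma$, to $\cL(U-U_0)=-\sigma(\eta-\eta_0)U_0$. It shows that $|U-U_0|_1$ is bounded by the right-hand side of \eqref{left} for each $\kappa\in(k,2]$. That right-hand side equals
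\[
CU_0\exp\big[(\Omega_0(\kappa)-\Omega_0(k))t-(\kappa-k)x\big].
\]
Choosing $\kappa$ slightly below $k$ in the first bound, and slightly above $k$ in the second, proves \eqref{switch}.

\paragraph{Optimality.}
Consider the step with $\eta_1=\eta_0+\varepsilon>\frac43\eta_0$. The number $k_1=\sqrt{k^2+\sigma\varepsilon}$ satisfies $\Omega_1(k_1)=\sigma$. As above,
\[
0\le k_1-P\le\sigma\int_x^\infty e^{-2k(y-x)}(\eta_1-\eta)\,dy\to0\qquad(x\to+\infty).
\]
Along the dispersion relation, $(\kappa/\Omega_1)^2=1+(\eta_1\Omega_1-1)/\Omega_1^2$. The ratio $\Omega_1/\kappa$ therefore has a strict minimum $c_{\min}$ where $\Omega_1=2/\eta_1$, that is, at $\kappa_c=\sqrt{1+4/\eta_1^2}<2$. Our assumption says that $\sigma>2/\eta_1$. Hence $\kappa_c<k_1$, and we can choose $c_{\min}<c_1<c_2<\sigma/k_1$.

We now count time from the instant $|x_0|/v_0$. By \eqref{left} with $\kappa=0$,
\begin{equation}\label{limit}
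|U-e^{\sigma t-kx}T(x)|_1\le\theta\,e^{\Omega_0(0)t},\qquad\text{where }\theta\to0\text{ as }x_0\to-\infty .
\end{equation}
Here $e^{-kx}T(x)=e^{-(k_1+o(1))x}$ as $x\to+\infty$. Since $\cL(U-\phi)=\phi^3\ge0$, part (i), applied from the original initial time, gives $\phi\le U$ and $D_-\phi\le D_-U$. In view of $|\phi|_1\le C$, at the new initial time both $\phi$ and $\phi_t-\phi_x+\eta_1\phi/2$ are at most $C(e^{-\kappa_cx}+\theta)$. Furthermore, $\cL_1\phi\le(\eta_1-\eta)\phi_t\le Ce^{-\kappa_cx}$. Part (i) for $\cL_1$, with the barrier $C(Z_{\kappa_c}+\theta Z_0)$ from \eqref{Zk} and $\rho=0$, yields
\begin{equation}\label{upper}
\phi\le Ce^{-\kappa_c(x-c_{\min}t)}+C\theta\,e^{\Omega_1(0)t},
\end{equation}
with $C$ independent of $x_0$. Take $t$ large, and then let $x_0\to-\infty$. Equation \eqref{upper} gives $X<c_1t$, while \eqref{limit} gives $U(t,c_2t)>1$. The distance in question thus exceeds $(c_2-c_1)t$, which is arbitrarily large.

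\section{Appendix}\label{E}
We turn to Result~\ref{R4}. Since $k<1$ and $\eta_1k>1$, the number $q_1=k^2-\sigma_1^2=\eta_1\sigma_1-1$ lies in $(0,1)$. In the variable $z=k(x-v_1t)/\sqrt{q_1}$, a traveling wave of the medium $\eta_1$ obeys
\[
W_{zz}+\big(q_1^{1/2}+q_1^{-1/2}\big)W_z+W-W^3=0 .
\]
It is classical \cite{AW,Uchiyama} that for $0<q_1<1$ this equation has a strictly decreasing solution joining $1$ to $0$, with $W_z<0$. It is unique up to translation and is asymptotic to a positive multiple of $e^{-\sqrt{q_1}z}$. We fix the translation by \eqref{alpha}. The origin is a node with distinct exponents, so the remainder in \eqref{alpha} and its derivative are $O(e^{-\kappa y})$ for all $\kappa>k$ close to $k$.

The linear equation in the second medium also has the decaying mode $e^{\sigma_2t-kx}$, where $\sigma_2=-\eta_1-\sigma_1$. To include it, put $\Theta(x)=H(0,x)$ and
\[
\widetilde W=W(x-v_1t)+(1-\alpha)e^{\sigma_2t}\Theta(x).
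\]
The value of $\alpha$ is such that $\alpha\sigma_1+(1-\alpha)\sigma_2=\sigma$. The leading tails therefore cancel in both Cauchy data of $u=\phi-\widetilde W$, and $|u|_1\le Ce^{-\kappa x}$ at $t=0$. Let $c\in[0,3]$ be the difference quotient, between $\phi$ and $\widetilde W$, of the function $N$ from Appendix~\ref{A}. Then
\[
(\cL_1+c)u=(\eta_1-\eta)\phi_t-(1-\alpha)e^{\sigma_2t}(k^2\Theta-\Theta'')-\big[N(\widetilde W)-N(W)\big].
\]
We have $|k^2\Theta-\Theta''|\le C\Theta^2$, $N'(y)\le3|y|$, $W\le Ce^{\sigma_1t}\Theta$ and $\sigma_1+\sigma_2<0$. The right-hand side is thus bounded by $C\min(1,e^{-2x})+C\Theta^2\le Ce^{-\kappa x}$. Part (iii) of the lemma, for $\cL_1$, gives
\[
|u|_1\le Ce^{-\kappa(x-v_1t)}\,e^{-[\kappa v_1-\Omega_1(\kappa)]t}.
\]
The bracket in the exponent vanishes at $\kappa=k$. Its derivative there is $(1-q_1)/[k(\eta_1+2\sigma_1)]>0$, so it is positive for $\kappa>k$ close to $k$. Hence $|\phi-W|_1\le Ce^{-\delta t}$ for $x\ge v_1t+x_1-1$. Since $W'<0$ and $\dot X=-\phi_t/\phi_x$, this proves \eqref{v1}.

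Finally, $v_1^{-2}=1+\eta_1^2q_1/(1+q_1)^2$. The right-hand side increases with $q_1\in(0,1)$ and takes the half-kink value at $q_1=1/2$. The last claim follows because $q_1-\frac12=\sigma^2-\sigma_1^2$ has the sign of $\eta_1-\eta_0$.

\section{Appendix}\label{F}
This appendix proves Result~\ref{R5}. The deviation $u=\phi-H$ has zero Cauchy data and satisfies
\begin{equation}\label{S}
(\cL_0+3H^2)u=-S,\qquad S=(\eta-\eta_0)\phi_t+u^2(\phi+2H).
\end{equation}
We use the rest-frame coordinates $z=\gamma_0(x-x_0-v_0t)$ and $\tau=\gamma_0[t-v_0(x-x_0)]$, in which $H=(1+e^{z/\sqrt2})^{-1}$. We also introduce the weight
\[
\Lambda=e^{m\tau-\eta_0t/2}=e^{\sigma_*t-k_*(x-x_0)},\qquad k_*=m\gamma_0v_0,\qquad\sigma_*=m\gamma_0-\frac{\eta_0}2 .
\]
Direct calculation shows that
\begin{equation}\label{star}
k_*^2=\frac98\Big(1+\frac4{\eta_0^2}\Big)<4,\qquad\sigma_*=\Omega_0(k_*)>0,\qquad\Omega_0'(k_*)=v_0,\qquad k_*v_0-\sigma_*=\frac{\eta_0}2-\frac m{\gamma_0}=\mu .
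\end{equation}

\paragraph{Decay of the source.}
We can also write $(\cL_0+c)u=-(\eta-\eta_0)\phi_t$, with $c=\phi^2+\phi H+H^2$. Part (iii) of the lemma gives $|u|\le Ce^{\Omega_0(\kappa)t-\kappa x}$ for $0\le\kappa\le2$. For $\kappa=k_*$ this reads $|u|\le C\Lambda$. For $\kappa=\theta k_*$, with $\theta<1$ close to one, \eqref{star} implies $\Omega_0(\theta k_*)<\theta\sigma_*$, and so $|u|\le Ce^{-\delta t}\Lambda^\theta$. Together with $|u|\le1$, these bounds give
\[
u^2/\Lambda\le Ce^{-\delta t}\min(\Lambda^\theta,\Lambda^{\theta-1}).
\]
The first term of $S$ is bounded by $C\min(1,e^{-2x})$. Since $0<k_*<2$ and $\sigma_*>0$, we conclude that
\begin{equation}\label{Sdecay}
|S|\le C\Lambda\,e^{-\delta(t+|x|)}.
\end{equation}

Extend $\psi=e^{\eta_0t/2}u$ and $\widetilde S=e^{\eta_0t/2}S$ by zero to $t<0$. The function $\psi$ is continuously differentiable, and
\begin{equation}\label{psi}
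\psi_{\tau\tau}+(\mathcal H-m^2)\psi=-\widetilde S,\qquad\mathcal H=-\partial_z^2+3H^2\ge0,\qquad|\widetilde S|\le Ce^{m\tau-\delta(|\tau|+|z|)}.
\end{equation}
Therefore
\begin{equation}\label{duhamel}
\psi(\tau)=-\int_{-\infty}^\tau E(\tau-\tau')\widetilde S(\tau')\,d\tau',\qquad E(\tau)=\frac{\sinh\big(\tau\sqrt{m^2-\mathcal H}\big)}{\sqrt{m^2-\mathcal H}} .
\end{equation}
Indeed, the integral converges by the bound in \eqref{psi} and solves the same equation. By finite propagation speed it vanishes for $t<0$, so it equals $\psi$ by uniqueness.

\paragraph{The propagator.}
The potential $3H^2$ tends exponentially to $3$ as $z\to-\infty$ and to $0$ as $z\to+\infty$. We use the Jost solutions for such step-like potentials \cite{CK}. For $0\le\zeta\le1$, the equation $\mathcal Hy=\zeta^2y$ has a real solution $h_\zeta\sim C_0e^{\sqrt{3-\zeta^2}\,z}$ at $-\infty$, and a solution $j_\zeta\sim e^{i\zeta z}$ at $+\infty$. Their Volterra equations show that they and their $z$-derivatives are continuous in $\zeta$, and that $|h_\zeta(z)|\le C(1+|z|)$.

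Since the potential is positive, $h=h_0$ is positive, increasing and convex. We choose $C_0>0$ so that $h'(+\infty)=1$. The Wronskian $\mathcal W(\zeta)=h_\zeta'j_\zeta-h_\zeta j_\zeta'$ then equals $1$ at $\zeta=0$. It does not vanish for $\zeta>0$, because $h_\zeta$ is real. There are no eigenvalues in $[0,1]$, since no nonzero solution is square integrable at $+\infty$. The resolvent kernel is $h_\zeta(z_<)j_\zeta(z_>)/\mathcal W$, and $\operatorname{Im}(j_\zeta/\mathcal W)=\zeta h_\zeta/|\mathcal W|^2$. Stone's formula thus gives
\begin{equation}\label{stone}
E(\tau)y=\frac2\pi\int_0^1\frac{\sinh\big(\tau\sqrt{m^2-\zeta^2}\big)}{\sqrt{m^2-\zeta^2}}\,
\frac{\zeta^2\,h_\zeta\,\langle h_\zeta,y\rangle}{|\mathcal W(\zeta)|^2}\,d\zeta
+O\Big((1+\tau)e^{\sqrt{m^2-1}\,\tau}\|y\|_{L^2}\Big).
\end{equation}
The remainder is the contribution of the spectrum in $[1,\infty)$. The spectral theorem bounds it and its $z$-derivative in $L^2$, so the estimate is uniform in $z$.

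We now apply Laplace's method at $\zeta=0$, using $\int_0^\infty\zeta^2e^{-\tau\zeta^2/2m}d\zeta=\frac{\sqrt\pi}4(2m/\tau)^{3/2}$. For $(1+z^2)y\in L^2$, it gives
\begin{gather*}
|E(\tau)y|\le C(1+|z|)(1+\tau)^{-3/2}e^{m\tau}\,\|(1+z^2)y\|_{L^2},\\
\tau^{3/2}e^{-m\tau}E(\tau)y\to\sqrt{\frac m{2\pi}}\,h\,\langle h,y\rangle\qquad(\tau\to\infty),
\end{gather*}
where the convergence is locally uniform in $z$. We insert these relations into \eqref{duhamel} and use $1+|\tau|\le(1+|\tau-\tau'|)(1+|\tau'|)$. This shows that $|\psi|\le C(1+|z|)(1+|\tau|)^{-3/2}e^{m\tau}$ everywhere. By dominated convergence, locally uniformly in $z$,
\begin{equation}\label{M}
\tau^{3/2}e^{-m\tau}\psi\to-Mh(z),\qquad M=\sqrt{\frac m{2\pi}}\int_0^\infty dt\int_{-\infty}^{\infty}dx\,\frac{h(z)\,S}{\Lambda}.
\end{equation}
The integral converges by \eqref{Sdecay}.

For the derivatives, we integrate \eqref{psi} along the characteristics,
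\[
(\psi_\tau\pm\psi_z)(\tau,z)=\int_0^\infty\big[(m^2-3H^2)\psi-\widetilde S\,\big](\tau-s,z\pm s)\,ds .
\]
After multiplication by $\tau^{3/2}e^{-m\tau}$, the integrand is dominated by $C(1+s)^{5/2}e^{-ms}$ for bounded $z$. The limit is
\[
-M\int_0^\infty e^{-ms}(m^2h-h'')(z\pm s)\,ds=-M(mh\pm h').
\]
In particular, $\tau^{3/2}e^{-m\tau}\psi_\tau\to-mMh$, locally uniformly in $z$.

\paragraph{The front.}
By Appendix~\ref{E}, at $x=X(t)$ we have $z\to0$ and $\phi_x\to-k/4$. Thus $\tau=t/\gamma_0-v_0z=t/\gamma_0+o(1)$ there. The relations $H+u=1/2$ and $\dot X=-\phi_t/\phi_x$ give
\[
X-x_0-v_0t=\Big(\frac4k+o(1)\Big)u,\qquad\dot X-v_0=\Big(\frac4k+o(1)\Big)(u_t+v_0u_x).
\]
Moreover, $u_t+v_0u_x=e^{-\eta_0t/2}(\psi_\tau/\gamma_0-\eta_0\psi/2)$. With \eqref{star} and \eqref{M}, we obtain \eqref{relax}, where
\begin{equation}\label{Cstar}
C_*=\frac4k\,\gamma_0^{3/2}\,h(0)\,M .
\end{equation}

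It remains to determine the sign for $\eta_0\ge4$ and $\eta_0\le\eta\le\frac43\eta_0$. The function $\phi_t$ solves $(\cL+3\phi^2)\phi_t=0$. At $t=0$ we have $\phi_t=H_t>0$ and $\phi_{tt}=H_{tt}-(\eta-\eta_0)H_t$, so that
\[
D_-\phi_t=H_t\Big[(k+\sigma)(1-2H)+\eta_0-\frac\eta2\Big]\ge H_t\Big[\frac{\eta_0}3-k-\sigma\Big]>0 .
\]
The last step uses $k+\sigma<1.18$ for $\eta_0\ge4$. By part (i) of the lemma, $\phi_t\ge0$ at all times. Both terms of $S$ in \eqref{S} are then nonnegative. If $\eta\not\equiv\eta_0$, the first one is positive on an open set. Hence $M>0$ and $C_*>0$.

\end{document}
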